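# Genus, self-linking and helicity: short proofs of two theorems of Dehornoy and Rechtman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy and Rechtman expressed the Euler characteristic of a surface transverse to a flow on a rational homology sphere through the linking numbers of its boundary orbits. They deduced that, for right-handed flows, the asymptotic genus of periodic orbits is half the helicity. We prove the first theorem by computing one winding number in two ways. We prove the second from the definitions, using a Gauss linking form whose self-integral on each periodic orbit is exactly its self-linking number.

## 1. Statements

Throughout, $M$ is a closed oriented rational homology 3-sphere and $X$ is a smooth nowhere-zero vector field with flow $\phi^t$. Periodic orbits $\gamma$ are simple and oriented by $X$. We write $t_\gamma$ for the period and $\mu_\gamma$ for the invariant probability measure on $\gamma$.

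Fix a metric. Let $\nu=X^\perp\cong TM/\mathbb RX$, oriented by $M$ and $X$, and let $S\nu$ be its unit circle bundle. A framing $\sigma$ of $\gamma$ is a section of $S\nu|_\gamma$, and $\gamma^\sigma$ is the corresponding push-off. For a finite union $\Gamma=\bigcup\gamma_i$ of periodic orbits, the blow-up $M_\Gamma$ is obtained by replacing $\Gamma$ with $S\nu|_\Gamma$.

### The Euler characteristic

A *transverse surface* is a compact surface $S$, mapped smoothly to $M$, such that:

- its interior is immersed in $M\setminus\Gamma$, transversally to $X$;
- $\partial S$ is mapped into $\Gamma$, and inward vectors along $\partial S$ are not mapped into $\mathbb RX$.

We orient $S$ so that $X$ crosses it positively. The condition on inward vectors holds if $S$ is immersed up to its boundary. It also holds if $S$ is properly embedded in $M_\Gamma$, which is the setting of [DR]. As in that setting, a point where an orbit of $\Gamma$ pierces the surface counts as a boundary circle.

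**Theorem A** ([DR, Theorem 1.2]). *Let $S$ be a transverse surface with oriented boundary $\sum n_i\gamma_i$, where $n_i\in\mathbb Z$. Let $\zeta$ be a vector field everywhere transverse to $X$, and put $\mathrm{Slk}^\zeta(\gamma)=\mathrm{Lk}(\gamma^\zeta,\gamma)$. Then*
$$\chi(S)=-\sum_{i<j}(n_i+n_j)\,\mathrm{Lk}(\gamma_i,\gamma_j)-\sum_i n_i\,\mathrm{Slk}^\zeta(\gamma_i).$$

### The asymptotic genus

The flow extends to $M_\gamma$, acting on the torus $\partial M_\gamma$ by its linearisation. Let $\mathrm{rot}(\gamma)$ be the average number of times per period that a trajectory in this torus links $\gamma$. This is the translation number relative to the zero framing, and it is the same for all trajectories. It is denoted $\mathrm{Slk}^{DX}(\gamma)$ in [DR].

The asymptotic linking number $\lambda(x,y)$ is defined as follows (see [Gh], [FH, §2.2], [DR2, §2.2]).

- Suppose $x,y$ are recurrent points on distinct orbits. Let $T,T'\to\infty$ with $\phi^Tx\to x$ and $\phi^{T'}y\to y$. Close each orbit arc by one or two short straight segments in a flow box, so as to get disjoint loops $K,K'$. Put $\lambda(x,y)=\lim \mathrm{Lk}(K,K')/TT'$.
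- If $x,y$ lie on the same periodic orbit $\gamma$, put $\lambda(x,y)=\mathrm{rot}(\gamma)/t_\gamma^2$.

For invariant probability measures $\mu,\mu'$, the function $\lambda$ is defined almost everywhere (§6), and one sets
$$\mathrm{Lk}(\mu,\mu')=\iint\lambda\,d\mu\,d\mu',\qquad \mathrm{Hel}(X,\mu)=\mathrm{Lk}(\mu,\mu).$$
For an invariant volume this is the classical helicity [Ar, Vo]. The field $X$ is *right-handed* if $\mathrm{Lk}(\mu,\mu')>0$ for all $\mu,\mu'$.

If $\gamma$ has order $q$ in $H_1(M;\mathbb Z)$, define its genus by
$$2g(\gamma)-1=\min_F\frac{-\chi(F)}q .$$
Here $F$ ranges over connected oriented surfaces properly embedded in $M_\gamma$, whose boundary consists of parallel, coherently oriented curves running $q$ times along $\gamma$ in total. Whenever $\gamma$ has a Seifert surface, $q=1$ and $g$ is the usual genus.

**Theorem B** ([DR, Theorem 1.1]). *Let $X$ be right-handed. Let $\gamma_n$ be periodic orbits with periods $t_n\to\infty$ such that $\mu_{\gamma_n}\to\mu$ in the weak-$\ast$ sense. Then*
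$$g(\gamma_n)/t_n^2\longrightarrow\tfrac12\,\mathrm{Hel}(X,\mu).$$

### Previous proofs and what is new

Both theorems are due to Dehornoy and Rechtman, and I know of no other proof of either in this generality. The contribution here is the proofs.

**Theorem A.** The proof in [DR] extends $X$ to $M_\Gamma$ and deforms $\zeta$ until it is tangent to the boundary. It represents the relative Euler class by tangency curves of multiplicity $\frac12$. It finds the slope of $S$ on each boundary torus, in a rational zero framing, by desingularising a union of spanning surfaces. Finally it intersects the two families of curves.

The proof in §2 uses none of these constructions. Only the *total* winding of $S$ around $\Gamma$ matters, and that number is $\chi(S)$.

**Theorem B.** The proof in [DR] combines Theorem A with four quoted results:

1. Ghys's theorem that periodic orbits of right-handed flows bound Birkhoff sections [Gh].
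2. Such sections minimise the genus.
3. The convergence $\mathrm{rot}(\gamma_n)/t_n^2\to\mathrm{Hel}(X,\mu)$.
4. The Gambaudo–Ghys convergence theorem for the Ruelle invariant [GG].

If (1)–(3) are granted, Theorem B follows at once from Theorem A and the boundedness of an angular velocity (see the remark in §3), so (4) is unnecessary. The main difficulty is (3). It is quoted from [Ar, Vo] for invariant volumes, but those papers concern almost every pair of orbits rather than a prescribed sequence.

We therefore use none of (1)–(4) as an input. Sections 3–6 are longer than the deduction in [DR] because they also replace these results. One Gauss form adapted to the flow yields the self-linking number, its limit, and the minimal surface. The argument covers measures that charge periodic orbits. It also covers flows with no field $\zeta$, such as the Hopf flow on $L(3,1)$, where the Euler class of $\nu$ is nonzero torsion.

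**Borrowed ideas.** Computing self-linking numbers by Poincaré–Hopf is classical in contact topology; see [BE] for rationally null-homologous knots. Linking forms adapted to a vector field are close to Lescop's propagators [Le], and Proposition 1 is a formula of Călugăreanu type. Limits of measures on the blow-up of one fixed orbit appear in [DR2, §2.2]. Section 5 uses the cross-section argument of Schwartzman and Fried [Sc, Fr] and a classical covering argument. Section 6 follows [Ar, Vo, Pr].

## 2. Proof of Theorem A

Use $\zeta$ to trivialise $\nu$ as a complex line bundle. The exponential map then gives a complex coordinate $z$ on a tubular neighbourhood of $\Gamma$. In it, $\Gamma=\{z=0\}$, and $z$ is a positive constant on each $\gamma_i^\zeta$.

Take a collar of $\partial S$ with coordinates $(p,r)$, where $p\in\partial S$ and $r\ge0$. Let $u(p,r)\in\mathbb C$ be the image in $\nu$ of the inward vector $\partial_r$. By the definition of a transverse surface, $u$ never vanishes, even at $r=0$. Moreover
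$$z(p,r)=r\,u(p,0)+O(r^2).$$
Let $S_0$ be $S$ with the part $r<\varepsilon$ removed, and let $c=\partial S_0$. For small $\varepsilon$, the functions $u$ and $z$ have the same total winding number $w$ along $c$. We compute it twice.

*The winding of $u$.* Projection along $X$ identifies $TS_0$ with $\nu$, preserving orientation. So vector fields on $S_0$ are functions $S_0\to\mathbb C$. Extend $\partial_r$ from $c$ to a vector field with isolated zeros. The sum of its indices is its boundary winding number $w$. By Poincaré–Hopf,
$$w=\chi(S).$$

*The winding of $z$.* In $M\setminus\Gamma$, the cycle $c$ is homologous to $\sum n_i\gamma_i^\zeta$ plus a total of $w$ meridians. Each meridian links $\Gamma$ once. Since $c$ bounds $S_0$, which misses $\Gamma$,
$$0=\mathrm{Lk}(c,\Gamma)=\sum_i n_i\,\mathrm{Lk}(\gamma_i^\zeta,\Gamma)+w .$$

Substituting $\mathrm{Lk}(\gamma_i^\zeta,\Gamma)=\mathrm{Slk}^\zeta(\gamma_i)+\sum_{j\ne i}\mathrm{Lk}(\gamma_i,\gamma_j)$ proves the theorem. ∎

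### When no field $\zeta$ exists

Since $H^2(M;\mathbb R)=0$, the curvature of a metric connection on $\nu$ is exact, so the connection can be corrected to a flat one. Let $\vartheta$ be the closed 1-form on $\nu\setminus0$ given locally by $d\theta/2\pi$, where $\theta$ is the angle in a parallel frame. For any framing $\sigma$ of $\gamma$, put
$$\mathrm{sl}(\gamma)=\mathrm{Lk}(\gamma^\sigma,\gamma)-\int_\sigma\vartheta .$$
A twist of $\sigma$ adds $1$ to both the linking number and the integral, so $\mathrm{sl}(\gamma)$ is well defined. If $\zeta$ exists, we may take its direction in $\nu$ to be parallel, and then $\mathrm{sl}=\mathrm{Slk}^\zeta$.

*Theorem A always holds with $\mathrm{sl}$ in place of $\mathrm{Slk}^\zeta$.* Indeed, define $z$ and $w$ using any framings $\sigma_i$ of the $\gamma_i$. The second computation is unchanged. In the first, pull $\vartheta$ back by the vector field and apply Stokes away from its zeros. This gives
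$$\chi(S)=\int_{\partial S}u^*\vartheta=w+\sum_i n_i\int_{\sigma_i}\vartheta,$$
and the formula follows.

## 3. Self-linking as a Gauss integral

### The linking form

For small $\delta$, let $D=\{(x,v):v\in\nu_x,\ |v|<\delta\}$. The map
$$(x,v,s)\longmapsto(x,\phi^s\exp_xv)$$
identifies $D\times(-\delta,\delta)$ with a neighbourhood $U$ of the diagonal $\Delta\subset M\times M$. Put $\rho=|v|$, $R=\sqrt{\rho^2+s^2}$, and
$$\psi=\vartheta\wedge d\Big(\frac{s}{2R}\Big).$$
In a parallel frame, $\psi$ is the pull-back by $(v,s)/R$ of the standard area form of $S^2$, normalised to total area $1$. So it is smooth and closed on $U\setminus\Delta$.

Choose a smooth cutoff $\kappa(R)\ge0$, equal to $1$ near $0$ and supported in $[0,\delta)$. Then $d(\kappa\psi)$ extends by zero to a smooth closed 3-form on $M\times M$. By the Künneth formula it equals $d\eta+\Omega_1+\Omega_2$, where $\eta$ is smooth and $\Omega_j$ is a 3-form pulled back from the $j$-th factor. Set
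$$\omega=\kappa\psi-\eta .$$
For disjoint loops $K,K'$ we have
$$\int_{K\times K'}\omega=\mathrm{Lk}(K,K').\tag{3.1}$$
To see this, let $\Sigma$ be a rational 2-chain bounded by $K$ and transverse to $K'$. The form $d\omega=\Omega_1+\Omega_2$ vanishes on $(\Sigma\times K')\setminus\Delta$ for dimension reasons. Apply Stokes after removing small balls around the points of $\Delta$. As a ball shrinks, its boundary contributes the local degree of $(x,y)\mapsto y-x$. This is the sign of the corresponding intersection of $\Sigma$ with $K'$.

### Its value on the flow

Let $X_1=(X,0)$, $X_2=(0,X)$, and $f=\omega(X_1,X_2)$. In $U$ we have $X_2=\partial_s$. Since $X_1$ commutes with $X_2$, it projects to a vector field $Y$ on $D$. This field is tangent to the zero section and describes the motion of one orbit relative to a nearby one.

Pass to polar coordinates $\widehat D=S\nu\times[0,\delta)$. Being tangent to the zero section, $Y$ lifts smoothly to $\widehat D$. On $\partial\widehat D=S\nu$ it generates the linearised flow. Hence the angular velocity
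$$a=\vartheta(Y)$$
is a smooth function on $\widehat D$. Since $\vartheta(X_2)=0$,
$$f=e+a\,\kappa(R)\,\partial_s\Big(\frac s{2R}\Big)=e+a\,\kappa(R)\frac{\rho^2}{2R^3},$$
where $e=-\eta(X_1,X_2)$ is smooth on $M\times M$. The second term is zero outside $U$ and on $\{v=0,\ s\neq0\}$.

Integration along the flow removes the singularity. For $\rho>0$ put
$$k(\rho)=\int\kappa(R)\,\partial_s\Big(\frac s{2R}\Big)ds=-\int\frac s{2R}\,\partial_s\big(\kappa(R)\big)\,ds .$$
The last expression extends $k$ to a smooth compactly supported function on $[0,\delta)$ with $k(0)=1$.

Let $\mu,\mu'$ be invariant probability measures. As $\mu\times\mu'$ is invariant under $\partial_s$, its restriction to $U$ has the form $m\times ds$ for a finite measure $m$ on $D$. So $f$ is integrable, and
$$Q(\mu,\mu'):=\iint f\,d\mu\,d\mu'=\iint e\,d\mu\,d\mu'+\int_{v\ne0}k\,a\,dm.\tag{3.2}$$

**Proposition 1.** *For every periodic orbit, $\mathrm{sl}(\gamma)=t_\gamma^2\,Q(\mu_\gamma,\mu_\gamma)$.*

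*Proof.* Define a 1-form on $M\setminus\gamma$ by
$$\alpha_x(\xi)=\int_0^{t_\gamma}\omega_{(x,\gamma(\tau))}\big((\xi,0),X_2\big)\,d\tau .$$
By (3.1), $\int_K\alpha=\mathrm{Lk}(K,\gamma)$ for all loops $K$ in $M\setminus\gamma$. In particular $\alpha$ is closed.

For $x$ near $\gamma$, the implicit function theorem gives a smooth section $v(x)\in\nu_x$, vanishing on $\gamma$, with $\exp_xv(x)\in\gamma$. Its normal derivative along $\gamma$ is $-\mathrm{id}$. Separating the contribution of $\kappa\psi$ on the arc $\{(x,v(x),s):|s|<\delta\}$ gives
$$\alpha=k(|v|)\,v^*\vartheta+\alpha_0,$$
where $\alpha_0$ is smooth across $\gamma$. For $x\in\gamma$, the function $\kappa\psi(X_1,X_2)$ vanishes on that arc. Hence $\alpha_0(X_x)=\int_0^{t_\gamma}f(x,\gamma(\tau))\,d\tau$, and
$$\int_\gamma\alpha_0=t_\gamma^2\,Q(\mu_\gamma,\mu_\gamma).$$

Both $|v|$ and $v/|v|$ extend smoothly to the boundary of $M_\gamma$, where $v/|v|$ is the fibrewise antipodal map. This map preserves $\vartheta$. So $\alpha$ extends smoothly to $M_\gamma$, with
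$$\alpha|_{\partial M_\gamma}=\vartheta+\alpha_0 .\tag{3.3}$$
A framing $\sigma$ is a loop in $\partial M_\gamma$ homotopic to $\gamma^\sigma$. Integrating (3.3) along it gives $\mathrm{Lk}(\gamma^\sigma,\gamma)=\int_\sigma\vartheta+\int_\gamma\alpha_0$, as required. ∎

Now average (3.3) along any trajectory in $\partial M_\gamma$. The average of $\alpha(X)$ is $\mathrm{rot}(\gamma)/t_\gamma$ by definition, and that of $\alpha_0(X)$ is $\mathrm{sl}(\gamma)/t_\gamma$. So $a$ has the same average $\bar a(\gamma)$ along all these trajectories, and
$$\mathrm{rot}(\gamma)=\mathrm{sl}(\gamma)+t_\gamma\,\bar a(\gamma).\tag{3.4}$$

*Remark.* Since $a$ is bounded on $S\nu$, we have $\mathrm{rot}(\gamma)-\mathrm{sl}(\gamma)=O(t_\gamma)$. This bound replaces the use of the Ruelle invariant in [DR].

On pairs of distinct orbits, $\lambda$ and $f$ have the same integral. This is the usual Gauss formula for the linking of measures. It is taken as the definition in [De], and we verify it in §6. Non-periodic orbits have measure zero. On $\gamma\times\gamma$, Proposition 1 and (3.4) give the difference between the two integrals. Therefore
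$$\mathrm{Lk}(\mu,\mu')=Q(\mu,\mu')+\sum_{\gamma}\mu(\gamma)\,\mu'(\gamma)\,\frac{\bar a(\gamma)}{t_\gamma}.\tag{3.5}$$
Only countably many periodic orbits contribute.

## 4. The limit

**Proposition 2.** *If $t_n\to\infty$ and $\mu_{\gamma_n}\to\mu$, then $\mathrm{sl}(\gamma_n)/t_n^2\to\mathrm{Hel}(X,\mu)$. Right-handedness is not needed.*

*Proof.* By Proposition 1, we must find the limit of (3.2) for $\mu_{\gamma_n}\times\mu_{\gamma_n}$. These measures converge to $\mu\times\mu$. So the integrals of $e$ converge, and the associated measures $m_n$ on $D$ converge, against compactly supported continuous functions, to the measure $m$ associated with $\mu\times\mu$.

Explicitly, $m_n$ is $t_n^{-2}$ times the time measure on the curves
$$\{(x,v)\in D:\ x\in\gamma_n,\ \exp_xv\in\gamma_n\},$$
which are trajectories of $Y$. One of them lies in the zero section. It has mass $1/t_n\to0$, and we discard it. We can then regard $m_n$ as a measure on $\widehat D$, of mass at most $1/(2\delta)$.

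Let $\widehat m$ be any subsequential limit on $\widehat D$. It projects to $m$, because $\widehat D\to D$ is proper. The function $ka$ is continuous and compactly supported on $\widehat D$, so along the subsequence
$$\mathrm{sl}(\gamma_n)/t_n^2\longrightarrow Q(\mu,\mu)+\int_{\partial\widehat D}a\,d\widehat m .$$

The boundary part of $\widehat m$ projects to $m|_{v=0}$. Pairs with $v=0$ lie on a common orbit, so only periodic orbits contribute, and
$$m|_{v=0}=\sum_\gamma\frac{\mu(\gamma)^2}{t_\gamma}\,\mu_\gamma .$$
For each fixed time, the flow of $Y$ is defined near the compact invariant set $\partial\widehat D$ and preserves the $m_n$ there. Hence it preserves $\widehat m|_{\partial\widehat D}$. We may therefore replace $a$ by its time average, which gives
$$\int_{\partial\widehat D}a\,d\widehat m=\sum_\gamma\mu(\gamma)^2\,\frac{\bar a(\gamma)}{t_\gamma}.$$
By (3.5), the limit is $\mathrm{Lk}(\mu,\mu)$, whatever the subsequence. ∎

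## 5. The genus

**Proposition 3.** *If $X$ is right-handed, then $2g(\gamma)-1=\mathrm{sl}(\gamma)$ for every periodic orbit.*

*Proof.* Let $\alpha$ be the closed form on $M_\gamma$ from Proposition 1.

*A transverse fibre.* The function $\alpha(X)$ has positive integral against every invariant probability measure on $M_\gamma$. It suffices to check two cases.

- For a measure $\mu'$ on the interior, the integral is $t_\gamma Q(\mu',\mu_\gamma)=t_\gamma\mathrm{Lk}(\mu',\mu_\gamma)>0$, by (3.5).
- For a measure on the boundary, it is $\mathrm{rot}(\gamma)/t_\gamma=t_\gamma\mathrm{Lk}(\mu_\gamma,\mu_\gamma)>0$.

Hence, for some $T$, the average of $\alpha(X)$ over every orbit arc of duration $T$ is positive. Otherwise, longer and longer arcs with nonpositive average would accumulate on an invariant measure with nonpositive integral. So the closed form
$$\bar\alpha=\frac1T\int_0^T(\phi^\tau)^*\alpha\,d\tau$$
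is positive on $X$. It has the same periods as $\alpha$.

These periods form a finitely generated subgroup of $\mathbb Q$ containing $1$, say $\frac1q\mathbb Z$. Integrating $\bar\alpha$ gives a map $M_\gamma\to\mathbb R/\frac1q\mathbb Z$. It is a submersion, also on the boundary, and hence a fibration. It is onto on $\pi_1$, so its fibre $S$ is connected.

The surface $S$ is transverse to $X$ and meets a meridian algebraically $q$ times, so $\partial S=q\gamma$. If $q'\gamma$ bounds, then all periods lie in $\frac1{q'}\mathbb Z$, so $q$ divides $q'$. Thus $q$ is the order of $\gamma$. By §2,
$$-\chi(S)=q\,\mathrm{sl}(\gamma).$$

*Minimality.* Let $F$ be any surface allowed in the definition of $g(\gamma)$; the fibre $S$ is one. Every loop in $F$ can be pushed off $F$, so it has linking number zero with $\gamma$. Thus $F$ lifts to the infinite cyclic cover $S\times\mathbb R$ of $M_\gamma$.

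The lift represents $[S]$ in $H_2(S\times\mathbb R,\partial S\times\mathbb R)=\mathbb Z[S]$, since both boundaries project to $q\gamma$. The projection $F\to S$ therefore has degree one, so it is onto on rational first homology. Both surfaces are connected with nonempty boundary, so $-\chi(F)\ge-\chi(S)$. ∎

**Proof of Theorem B.** By Propositions 3 and 2,
$$\frac{g(\gamma_n)}{t_n^2}=\frac{1+\mathrm{sl}(\gamma_n)}{2t_n^2}\longrightarrow\frac12\,\mathrm{Hel}(X,\mu).\qquad∎$$

## 6. The Gauss integral computes asymptotic linking

It remains to check the standard fact used in (3.5): on pairs of distinct orbits, $\lambda$ exists almost everywhere and has the same integral as $f$.

Each passage of a trajectory of $X_2$ through $U$ takes time $2\delta$ and contributes at most $\max|ka|$ to $\int|f-e|$. So $\int_0^1|f(x,\phi^\tau y)|\,d\tau$ is uniformly bounded.

The Dunford–Zygmund ergodic theorem [Kr, §6.1] says that, for two commuting probability-preserving maps, the rectangular averages of a bounded function converge almost everywhere as both sides tend to infinity. Apply it to the integral of $f$ over a unit square of times. It shows that
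$$\frac1{TT'}\int_0^T\!\!\int_0^{T'}f(\phi^\tau x,\phi^{\tau'}y)\,d\tau'\,d\tau$$
converges almost everywhere. By bounded convergence, the limit has the same integral as $f$ over every invariant set. Almost every point is recurrent. By (3.1), it therefore suffices to show that the closing segments contribute $O(T+T')$ to $\int_{K\times K'}\omega$.

Take disjoint flow boxes at $x$ and $y$, with $X$ vertical. Sliding along flow lines makes the closing segments horizontal. This changes $T,T'$ by $o(1)$ and preserves the linking number. Each loop passes $O(T+T')$ times through the other's box, and $\omega$ is bounded away from $\Delta$. So we only need a uniform bound for the integral of $\omega$ over a horizontal segment times a vertical segment in one box.

In a parallel frame, the coordinates $(v,s)$ of a nearby pair $(p,p')$ form a smooth function
$$G(p,p')=A(p)(p'-p)+O(|p'-p|^2),$$
with $A(p)$ invertible. Since $\psi=\det(G,dG\,\cdot,dG\,\cdot)/4\pi|G|^3$, unit vectors $\xi,\xi'$ satisfy
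$$\big|\omega\big((\xi,0),(0,\xi')\big)\big|\le C\left(\frac{|\det(p'-p,\xi,\xi')|}{|p'-p|^3}+\frac1{|p'-p|}\right).$$
Parametrise two perpendicular lines at distance $h$ by arclengths $\tau,\tau'$ from their closest points. The bound becomes at most
$$C\left(\frac h{(h^2+\tau^2+\tau'^2)^{3/2}}+\frac1{(\tau^2+\tau'^2)^{1/2}}\right).$$
The first fraction has integral at most $2\pi$ over the plane. The second is locally integrable and independent of $h$. This gives the uniform bound. ∎
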